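\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tX}{\tilde{\mathbf X}}
\newcommand{\tN}{\tilde{\mathbf N}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sX}{\mathsf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\begin{document}

\title{Secrecy Sum Capacity of $K$-User Gaussian Interference Channels:\\ The Second-Order Term and Perfect Secrecy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie and Ulukus proved that, for almost all gains, the secrecy sum capacity of the $K$-user Gaussian interference channel is $\frac{K(K-1)}{2K-1}\cdot\frac12\log P+o(\log P)$. This holds with an external eavesdropper (IC-EE), with confidential messages (IC-CM), and with both (IC-CM-EE). We find the exact order of the remainder. With $M$ external eavesdroppers, where $M=0$ for IC-CM, the capacity for almost all gains is
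\[
\frac{K(K-1)}{2K-1}\cdot\frac12\log P-\Theta\Big((\log P)^{1-\frac1{(K-1)(K+M-2)}}\Big).
\]
The only exception is $K=2$, $M\le1$, where the remainder is bounded. Thus, for $K\ge3$, one external eavesdropper costs unboundedly more than confidentiality against all $K$ receivers. The converse assumes only weak secrecy, whereas our codes leak exactly zero information. They use a channel prefix that turns the network into $K$ private point-to-point channels, with no alignment along any direct gain.
\end{abstract}

\section{Introduction}

Shannon's notion of perfect secrecy asks that the eavesdropper's observation be independent of the message \cite{shannon}. Since the work of Wyner \cite{wyner} and of Csisz\'ar and K\"orner \cite{ck}, results for noisy channels have mostly required only that the leakage be asymptotically small. Even so, secrecy capacities of Gaussian networks with several transmitters are rarely known, and attention has turned to their pre-log factors, the secure degrees of freedom (d.o.f.).

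For the $K$-user interference channel, positive secure d.o.f.\ were obtained in \cite{koyluoglu,heyener}. Xie and Ulukus settled the two-user IC-CM in \cite{onehop}. Using real interference alignment \cite{motahari}, they then showed that IC-EE, IC-CM and IC-CM-EE all have sum secure d.o.f.\ $\frac{K(K-1)}{2K-1}$ for almost all gains \cite{xu}. Later work determined the d.o.f.\ region, with schemes that allow several eavesdroppers \cite{polytope}, and the effect of unknown eavesdropper gains \cite{nocsit}. Finite-power bounds are available for the many-to-one channel \cite{manytoone} and the two-user IC-CM \cite{baba}.

A d.o.f.\ result leaves an error of $o(\log P)$. It does not say whether the d.o.f.\ expression is within a bounded gap of capacity, or whether the three capacities stay close to one another. Moreover, the codes of \cite{xu,polytope} are shown to be only weakly secure. We determine the order of the error for every $K$, and attain it with perfect secrecy. For the three models of \cite{xu}, the amount by which capacity falls short of $\frac{K(K-1)}{2K-1}\cdot\frac12\log P$ is as follows.
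\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
 & $K=2$ & $K=3$ & $K\ge3$\\ \hline
IC-CM & $O(1)$ & $\Theta((\log P)^{1/2})$ & $\Theta\big((\log P)^{1-1/((K-1)(K-2))}\big)$\\
IC-EE, IC-CM-EE & $O(1)$ & $\Theta((\log P)^{3/4})$ & $\Theta\big((\log P)^{1-1/(K-1)^2}\big)$
\end{tabular}
\end{center}

The proof has three components.
\begin{enumerate}
\item \emph{Perfect secrecy.} We build auxiliary inputs whose joint characteristic function with each unintended output factors exactly. No wiretap binning is needed. The use of band-limited characteristic functions for perfect secrecy is due to Vatedka, Kashyap and Thangaraj \cite{vkt}, who treated a relay observing the sum of two points of one lattice. Here the spectrum is a sparse set that must work for all observers at once, with incommensurable gains.

\item \emph{Jamming without the direct gains.} In \cite{xu}, the jamming constellation of user $i$ contains powers of $h_{ii}$, so that it falls into the interference space at receiver $i$. This is one more alignment variable than our converse charges for. We remove it by letting the part of a signal that its own receiver cannot resolve serve as the jamming. The balance between the number of monomials and the size of their coefficients is that of the Konyagin--\L aba construction for sums of transcendental dilates, which Conlon and Lim proved optimal in that setting \cite{conlonlim}.

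\item \emph{The converse.} We retain the slack in the \emph{secrecy penalty} and \emph{role of a helper} bounds of \cite{onehop,xu}, and show that it must grow with $P$. Sumset inequalities have been used for d.o.f.\ converses in \cite{etkin,gul}. We need one that is uniform in the block length and loses only a factor linear in the degree of a polynomial. Its proof combines the minimization idea of Petridis \cite{petridis} with the fibring inequality of Gowers, Green, Manners and Tao \cite{ggmt}.
\end{enumerate}

\section{System Model, Definitions and the Result}

There are $K\ge2$ transmitters and $K+M$ \emph{observers}, with outputs
\begin{equation}
Y_i=\sum_{j=1}^K h_{ji}X_j+N_i,\qquad i=1,\dots,K+M.
\end{equation}
Observers $1,\dots,K$ are the legitimate receivers. The others are non-colluding external eavesdroppers. The gains are real, non-zero, constant and known to everyone, and the noises are independent standard Gaussians.

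The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$. Using private randomness, transmitter $j$ maps $W_j$ to $\bX_j\in\R^n$, subject to the average power constraint $\sum_{t=1}^n\E X_{j,t}^2\le nP$. Write $W_{-i}=(W_j)_{j\ne i}$; for $i>K$ this comprises all the messages. A rate tuple is achievable if for every $\epsilon>0$ there is a code with which each receiver decodes its own message with error probability at most $\epsilon$, and
\begin{equation}\label{weak}
I(W_{-i};\bY_i)\le n\epsilon
\end{equation}
at the following observers:
\begin{enumerate}
\item[1)] in IC-EE, where $M\ge1$, at every $i>K$;
\item[2)] in IC-CM, where $M=0$, at every $i\le K$;
\item[3)] in IC-CM-EE, where $M\ge1$, at every $i$.
\end{enumerate}
The models of \cite{xu} are those with $M\le1$. Let $C_\Sigma(P)$ be the supremum of the achievable sum rates. Let $C^0_\Sigma(P)$ be the same supremum when \eqref{weak} is replaced by \emph{perfect secrecy},
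\begin{equation}\label{perfect}
I(W_{-i};W_i,\bY_i)=0,
\end{equation}
where $W_i$ is void for $i>K$. Logarithms are binary, and we put
\[
L=\tfrac12\log P,\qquad d_K=\frac{K(K-1)}{2K-1},\qquad s=(K-1)(K+M-2).
\]

\begin{theorem}\label{main}
In each of IC-EE, IC-CM and IC-CM-EE, the following holds for almost all channel gains.

(a) If $s\ge2$, there are constants $c_1,c_2>0$, depending on the gains, such that for all large $P$,
\[
d_KL-c_1L^{1-1/s}\ \le\ C^0_\Sigma(P)\ \le\ C_\Sigma(P)\ \le\ d_KL-c_2L^{1-1/s}.
\]

(b) In the remaining cases, $K=2$ and $M\le1$, both $C^0_\Sigma(P)$ and $C_\Sigma(P)$ equal $\frac23L+O(1)$.
\end{theorem}

Implied constants may depend on $K$, $M$ and the gains, but never on $P$ or $n$.

\section{Preliminaries}

\subsection{Normalization of the Gains}

The \emph{cross links} $(j,i)$, $j\ne i$, form a bipartite graph on the transmitters and observers. It has $2K+M$ vertices and $K(K+M-1)$ edges. It is connected unless $(K,M)=(2,0)$, a case that we treat separately where needed.

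Fix a spanning tree, and rescale inputs and outputs so that all tree links have gain $1$. We keep the notation $h_{ji}$. The noise variances become positive constants, and the power limits become constant multiples of $P$. The number of cross links outside the tree is
\[
r=K(K+M-1)-(2K+M-1)=s-1.
\]
Call their gains $\theta=(\theta_1,\dots,\theta_r)$, and call the direct gains $\lambda_i=h_{ii}$. Once the original tree gains are fixed, $(\theta,\lambda)$ is an invertible linear function of the other original gains. By Fubini's theorem, it suffices to prove Theorem~\ref{main} for almost all $(\theta,\lambda)$, with arbitrary noise and power constants.

\subsection{Entropy of Sums and Dilates}

All signals have finite second moments. If $U,V,Z\in\R^n$ are independent and $h(Z)$ is finite, then
\begin{equation}\label{sub}
h(Z)\le h(U+Z),\qquad h(U+V+Z)+h(Z)\le h(U+Z)+h(V+Z).
\end{equation}
The second inequality is $I(U;U+V+Z)\le I(U;U+Z)$. If $Z$ is independent of $(U,V)$, but $U$ and $V$ may be dependent, then
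\begin{equation}\label{dec}
h(U+V)+h(Z)\le h(U-Z)+h(V+Z).
\end{equation}
Indeed, the right side is at least $h(U+V,V+Z)\ge h(U+V)+h(V+Z|U,V)$. See \cite{km} for inequalities of this kind.

For $U,V$ of finite differential entropy, with independent copies $U',V'$, define
\[
\rho(U,V)=h(U'+V')-\tfrac12h(U)-\tfrac12h(V).
\]
This is symmetric, and $\rho(cU,cV)=\rho(U,V)$ for $c\ne0$. By \eqref{sub},
\begin{equation}\label{tri}
\rho(U,V)\le\rho(U,Z)+\rho(Z,V),\qquad h(U'+V')-h(V)\le2\rho(U,V).
\end{equation}

For an integer $D\ge1$, let $\cP_D$ be the set of integer polynomials in $r$ variables with degree at most $D$ in each variable and coefficients of absolute value at most $2^D$.

\begin{lemma}[Dilation lemma]\label{dil}
Let $X,X'\in\R^n$ be i.i.d.\ with finite differential entropy, and let $\Delta>0$. Suppose that $h(X+\tau X')\le h(X)+\Delta$ for each $\tau\in\{1,\theta_1,\dots,\theta_r\}$. Then
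\[
h(X+p(\theta)X')\le h(X)+C_rD\Delta\qquad\text{for all }p\in\cP_D,
\]
where $C_r$ depends only on $r$.
\end{lemma}

The proof is in Appendix~\ref{app:dil}.

\subsection{Polynomials in Generic Gains}

We use the following theorem of Mikhailov \cite{mikhailov}. For $r\ge1$ and almost every $\theta\in\R^r$, there is $c>0$ such that
\[
\ln|p(\theta)|\ge-c\,(\deg p+\ln H(p))^{r+1}
\]
for every non-zero integer polynomial $p$. Here $H(p)$ is the largest absolute value of a coefficient. Whenever $s\ge2$, we may therefore fix an integer $A\ge\max_\nu|\theta_\nu|$ such that
\begin{equation}\label{type}
|p(\theta)|\ge2^{-AD^s}\qquad\text{for all }D\ge1\text{ and }0\ne p\in\cP_D.
\end{equation}
Put $\gamma=2^{-s-1}/A$.

\begin{lemma}\label{approx}
Let $s\ge2$, assume \eqref{type}, and fix $x\in\R$. For every $L\ge1$ there is $p\in\cP_D$ with $D=O(L^{1/s})$ and $|x-p(\theta)|\le2^{-L}$.
\end{lemma}

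\begin{proof}
More than $2^{D^s}$ members of $\cP_D$ have non-negative coefficients, and their values at $\theta$ lie in an interval of length $2^{O(D)}$. By the pigeonhole principle and \eqref{type}, for all $D$ at least some $D_0$ there is $q_D\in\cP_D$ with
\[
D^s/2\le-\log|q_D(\theta)|\le AD^s.
\]
Put $\ell_0=AD_0^s$. Given $\ell\ge0$, start from $\ell'=\ell$. While $\ell'\ge\ell_0$, select $q_D$ with $D=\lfloor(\ell'/A)^{1/s}\rfloor$ and replace $\ell'$ by $\ell'+\log|q_D(\theta)|$, which lies in $[0,(1-\gamma)\ell']$. The product $g_\ell$ of the selected polynomials satisfies
\[
2^{-\ell}\le|g_\ell(\theta)|\le2^{\ell_0-\ell}.
\]
Since $\ell'$ decreases geometrically, the selected values of $D$ sum to $O(\ell^{1/s})$. Hence $g_\ell$ has degree $O(\ell^{1/s})$, and the absolute values of its coefficients sum to $2^{O(\ell^{1/s})}$.

For $\ell=0,1,\dots,\lceil L+\ell_0\rceil$ in turn, subtract from $x$ an integer multiple of $g_\ell(\theta)$ that leaves a remainder of absolute value at most $|g_\ell(\theta)|$. The multipliers are $O(1)$, and the last remainder is at most $2^{-L}$. Take $p$ to be the sum of the subtracted polynomials.
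\end{proof}

\section{Converse for IC-EE}

Take a code with $\epsilon\le1/L$. Its rates are $O(L)$, so all Fano and leakage terms are $O(n)$. Write $\bar h=h/n$, $\bar\rho=\rho/n$ and $R_\Sigma=\sum_iR_i$.

Let $\tX_j=\bX_j+\tN_j$, where the $\tN_j$ are independent white Gaussian vectors of a sufficiently small fixed variance. Each reliability or secrecy constraint involves a single output. We may therefore realize $\bY_i$ as $\sum_jh_{ji}\tX_j$ plus further independent Gaussian noise. Define
\[
x_j=\bar h(\tX_j),\quad x=\sum_jx_j,\quad y_i=\bar h\Big(\sum_jh_{ji}\tX_j\Big),\quad z_i=\bar h\Big(\sum_{j\ne i}h_{ji}\tX_j\Big).
\]
Then $y_i\le L+O(1)$, and $y_i=z_i$ for $i>K$. Fano's inequality gives
\begin{equation}\label{rel}
R_i\le\tfrac1nI\Big(\tX_i;\sum_jh_{ji}\tX_j\Big)+O(1)=y_i-z_i+O(1),\qquad i\le K.
\end{equation}
Suppose that \eqref{weak} holds at observer $i$. All messages can be decoded from $\tX_1^K$, and $W_{-i}\to\bX_1^K\to\tX_1^K\to\bY_i$ is a Markov chain. Hence
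\begin{align}
n\sum_{j\ne i}R_j&\le I(W_{-i};\tX_1^K|\bY_i)+O(n)\le I(\bX_1^K;\tX_1^K|\bY_i)+O(n)\notag\\
&=I(\bX_1^K;\tX_1^K)-I(\bX_1^K;\bY_i)+O(n)\le n(x-y_i)+O(n).\label{pen}
\end{align}

Define the \emph{misalignment} of a cross link by
\[
\sigma_{ji}=z_i-\bar h(h_{ji}\tX_j)=z_i-x_j+O(1).
\]
It is non-negative by \eqref{sub}. Let $\sigma_{\rm rx}$ and $\sigma_{\rm ev}$ be its sums over the cross links with $i\le K$ and $i>K$, respectively. Then
\begin{equation}\label{sig}
\sigma_{\rm rx}=(K-1)\Big(\sum_{i\le K}z_i-x\Big)+O(1),\qquad \sigma_{\rm ev}=K\sum_{i>K}z_i-Mx+O(1).
\end{equation}
Summing \eqref{rel} over the receivers gives
\begin{equation}\label{one}
(K-1)R_\Sigma\le K(K-1)L-(K-1)x-\sigma_{\rm rx}+O(1).
\end{equation}
Averaging \eqref{pen} over the eavesdroppers gives $KR_\Sigma\le(K-1)x-\sigma_{\rm ev}/M+O(1)$. Adding this to \eqref{one}, we obtain
\begin{equation}\label{ee}
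(2K-1)R_\Sigma+\sigma_{\rm rx}+\sigma_{\rm ev}/M\le K(K-1)L+O(1).
\end{equation}
The next lemma shows that the misalignment cannot be small. It does not use secrecy, and it also holds for $M=0$.

\begin{lemma}\label{mis}
Let $s\ge2$, assume \eqref{type}, and put $\Delta=1+\sigma_{\rm rx}+\sigma_{\rm ev}$. Then $R_\Sigma=O(L^{1/s}\Delta)$.
\end{lemma}

\begin{proof}
For distinct cross links $(j,e)$ and $(k,e)$ into one observer, \eqref{sub} gives
\begin{equation}\label{pair}
\bar\rho(h_{je}\tX_j,h_{ke}\tX_k)\le\tfrac12(\sigma_{je}+\sigma_{ke})\le\Delta.
\end{equation}
Following paths in the spanning tree and using \eqref{tri}, we get $\bar\rho(\tX_j,\tX_k)=O(\Delta)$ for $j\ne k$. One more use of \eqref{tri} covers $j=k$. If $(j,e)$ has gain $\theta_\nu$, choose a tree link $(k,e)$ in \eqref{pair} to get $\bar\rho(\theta_\nu\tX_j,\tX_k)\le\Delta$.

Fix $i\le K$, put $X=\tX_i$, and let $X'$ be an independent copy. By scale invariance and \eqref{tri},
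\[
\bar h(X+\tau X')-\bar h(X)\le2\bar\rho(\tau X,X)=O(\Delta),\qquad\tau\in\{1,\theta_1,\dots,\theta_r\}.
\]
Lemmas~\ref{dil} and~\ref{approx} provide a polynomial $p$ with $|\lambda_i-p(\theta)|\le P^{-1/2}$ and
\[
\bar h(X+p(\theta)X')\le\bar h(X)+O(L^{1/s}\Delta).
\]
Apply \eqref{dec} with $U=\bX_i+p(\theta)X'$, $V=\tN_i+(\lambda_i-p(\theta))X'$, and $Z$ a fresh copy of $\tN_i$. Since $V+Z$ has power $O(1)$, this gives
\[
\bar h(X+\lambda_iX')\le\bar h(X+p(\theta)X')+O(1).
\]
Therefore $\bar\rho(\lambda_iX,X)=O(L^{1/s}\Delta)$. Finally, take a tree link $(k,i)$. By \eqref{sub} and \eqref{tri},
\[
y_i-z_i\le\bar h(\lambda_iX+\tX_k)-\bar h(\tX_k)\le2\bar\rho(\lambda_iX,X)+2\bar\rho(X,\tX_k)=O(L^{1/s}\Delta).
\]
The lemma follows from \eqref{rel}.
\end{proof}

Let $s\ge2$ and let $P$ be large. By Lemma~\ref{mis}, either $R_\Sigma\le d_KL/2$, or $\sigma_{\rm rx}+\sigma_{\rm ev}\ge cL^{1-1/s}$ for a constant $c>0$. The upper bound of Theorem~\ref{main}(a) is immediate in the first case, and follows from \eqref{ee} in the second. The upper bound in (b) follows from \eqref{ee} alone. These bounds also apply to IC-CM-EE, which has more constraints.

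\section{Converse for IC-CM}

Now \eqref{pen} holds at every receiver $i$. Adding \eqref{rel} to it gives $R_\Sigma\le x-z_i+O(1)$. By \eqref{sig} we have $\sum_iz_i\ge x-O(1)$, so summing over $i$ gives $KR_\Sigma\le(K-1)x+O(1)$. Together with \eqref{one}, this yields
\begin{equation}\label{cm}
(2K-1)R_\Sigma+\sigma_{\rm rx}\le K(K-1)L+O(1).
\end{equation}
For $K\ge3$ we apply Lemma~\ref{mis}, with $\sigma_{\rm ev}=0$, and conclude as before. The derivation of \eqref{cm} does not use the spanning tree, so it also gives the upper bound for $K=2$.

\section{Achievability}

We construct codes that satisfy \eqref{perfect} at every observer. They serve all three models.

\subsection{Background}

The following count motivates the scheme. Suppose each input has entropy $\tau L$ above the noise level, with $\tau>\frac12$, and all cross links are aligned. Interference then occupies $\tau L$ bits at a receiver, which can resolve $(1-\tau)L$ bits of its own signal. The other $(2\tau-1)L$ bits are lost in the interference and are available as jamming. The $K$ jamming parts have enough entropy to cover an aligned observation when $K(2\tau-1)\ge\tau$. Equality gives the rate $\frac{K-1}{2K-1}L$ per user.

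To extract the resolvable part, each transmitter will simulate its own receiver's output, with dummy interference. We establish secrecy by Fourier analysis, for which we need two tools.

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\|x\|$ be the distance from $x$ to $\Z$, and let $|\cdot|$ be the maximum norm on vectors. Let $f$ be the probability density proportional to $(\sin(\pi x/2)/x)^4$. It has finite variance and is positive on $[0,1]$. Its transform $\hat f(\xi)=\int f(x)e(\xi x)\,dx$ vanishes for $|\xi|\ge1$. For $0<\delta\le\frac12$, Poisson summation gives
\[
\sum_{k\in\Z}\delta f(\delta k)e(k\xi)=\sum_{k\in\Z}\hat f\big((\xi+k)/\delta\big).
\]
Thus $f_\delta(k)=\delta f(\delta k)$ is a probability distribution on $\Z$ whose characteristic function vanishes when $\|\xi\|\ge\delta$. Its second moment is $O(\delta^{-2})$.

Next, let $\omega$ be uniform on $[0,1]$, let $\mathbf y\in\R^N$, and let $q\ge1$ be an integer. With $C_0=1/\min_{[0,1]}f$,
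\begin{equation}\label{fejer}
\Pr\Big[\max_\nu\|\omega y_\nu\|\le\frac1{2q}\Big]\le C_0\Big(\frac{\pi^2}{4q}\Big)^N\#\{\mathbf a\in\Z^N:|\mathbf a|<q,\ |\mathbf a\cdot\mathbf y|<1\}.
\end{equation}
To see this, note that $\kappa(x)=|q^{-1}\sum_{k=0}^{q-1}e(kx)|^2$ is at least $4/\pi^2$ when $\|x\|\le1/(2q)$. Its Fourier coefficients lie in $[0,1/q]$ and are supported on $(-q,q)$. Integrating $\prod_\nu\kappa(xy_\nu)$ against $f(x)$ gives \eqref{fejer}.

\subsection{General Achievable Scheme via Exact Decoupling}

The parameters are a finite family $\cT$ of real \emph{dimensions}, a number $\delta\in(0,\frac12]$, and a scale $B\ge1$. Let
\[
X=\sum_{t\in\cT}t\,a_t+\frac UB,
\]
where the symbols $a_t\sim f_\delta$ and the dither $U\sim f$ are independent. The characteristic function $\varphi(\xi)=\E e(\xi X)$ vanishes outside
\[
\cB=\{\xi\in[-B,B]:\|t\xi\|\le\delta\text{ for all }t\in\cT\}.
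\]
Let $X_j,X_j'$, $j=1,\dots,K$, be independent copies of $X$. Transmitter $j$ sends $BX_j$ and each observer divides by $B$, so from now on $Y_i=\sum_jh_{ji}X_j+N_i/B$. The auxiliary inputs are
\begin{equation}
V_j=\lambda_jX_j+X_j'\pmod1.
\end{equation}

A \emph{resonance} at observer $i$ is a pair $(\xi,\mathbf k)\in\R\times\Z^K$ such that $k_j\ne0$ for some $j\ne i$, and
\begin{equation}\label{res}
k_j\in\cB,\qquad\lambda_jk_j+h_{ji}\xi\in\cB,\qquad j=1,\dots,K.
\end{equation}

\begin{theorem}\label{decouple}
Suppose that no observer has a resonance, and that every power limit is at least $4KB^2\E X^2$. Then each $V_j$ is uniform on $\R/\Z$, and all rates $0\le R_i<I(V_i;Y_i)$ are simultaneously achievable with \eqref{perfect} at every observer.
\end{theorem}

\begin{proof}
For $\mathbf k\in\Z^K$ and $\xi\in\R$,
\[
\E\,e\Big(\sum_jk_jV_j+\xi Y_i\Big)=\E\,e(\xi N_i/B)\prod_j\varphi(k_j)\,\varphi(\lambda_jk_j+h_{ji}\xi).
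\]
By hypothesis, this vanishes whenever $k_j\ne0$ for some $j\ne i$. By uniqueness of characteristic functions, $(V_j)_{j\ne i}$ is uniform and independent of $(V_i,Y_i)$, where $V_i$ is void for $i>K$.

Use the conditional law of $X_j$ given $V_j=v_j$ as a memoryless prefix channel at transmitter $j$. The pairs $(V_j,X_j)$ are independent, so the resulting law of $Y_i$ is a version of its conditional law given $(V_1,\dots,V_K)$. Hence, outside a null set of inputs $(v_1,\dots,v_K)$, it equals the conditional law of $Y_i$ given $V_i=v_i$ alone.

Assign to each message one codeword with i.i.d.\ uniform entries in $\R/\Z$. There are finitely many message tuples and time indices, so almost surely the null set is never met. The law of $\bY_i$ given all messages then depends only on $W_i$, which is \eqref{perfect}.

Receiver $i$ now faces the memoryless point-to-point channel $V_i\to Y_i$. By the random coding theorem, its error probability, averaged over codebooks, tends to zero. The average power of each transmitter has expectation $B^2\E X^2$ over the codebooks. By Markov's inequality, all power limits hold with probability at least $3/4$. Suitable codebooks therefore exist for large $n$.
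\end{proof}

To bound the rate, write $V_i=Y_i+E_i\pmod 1$, where
\[
E_i=X_i'-\sum_{j\ne i}h_{ji}X_j-N_i/B.
\]
Let $J_i$ be the part of $E_i$ contributed by the integer symbols. The rest has variance $O(B^{-2})$. We have $h(V_i)=0$, and reduction modulo $1$ does not increase differential entropy. Hence
\begin{equation}\label{rate}
I(V_i;Y_i)\ge-h(E_i)\ge\log B-H(J_i)-O(1).
\end{equation}

We next put resonances at receivers and at eavesdroppers into a common form. Let $\cT_0\subseteq\cT$ be such that $t/h_{ji}\in\cT$ for all $t\in\cT_0$ and all cross links. Define the even, subadditive function
\[
\psi(\xi)=\max_{t\in\cT_0}\|t\xi\|.
\]
Given a resonance at observer $i$, put
\begin{equation}\label{mu}
\mu_j=\frac{\lambda_j}{h_{ji}},\ \ \zeta_j=k_j\quad(j\ne i),\qquad\quad \mu_i=-\frac1{\lambda_i},\ \ \zeta_i=\lambda_i(k_i+\xi)\quad(\text{if }i\le K).
\end{equation}
By \eqref{res}, all $\zeta_j$ lie in $\cB$. Also $\mu_j\zeta_j+\xi\in\cB/h_{ji}$ for $j\ne i$, and $\mu_i\zeta_i+\xi=-k_i\in\cB$ if $i\le K$. Thus $\psi(\mu_j\zeta_j+\xi)\le\delta$ for all $j$. Eliminating $\xi$, we obtain
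\begin{equation}\label{common}
1\le|\zeta|\le B,\qquad\psi(\zeta_j)\le\delta,\qquad\psi(\mu_j\zeta_j-\mu_k\zeta_k)\le2\delta\qquad\text{for all }j,k.
\end{equation}
For fixed $\theta$ and $i$, the map $\lambda\mapsto\mu$ is a diffeomorphism of $(\R\setminus\{0\})^K$. It is therefore enough to rule out \eqref{common} for almost all $\mu$.

\subsection{Performance Analysis}

Let $s\ge2$ and assume \eqref{type}. The remaining cases are treated in Appendix~\ref{app:two}. Put $m=\lceil2/\gamma\rceil$, and for a large integer $D$ let
\[
\delta=2^{-D},\quad\Omega=(2A^r)^D,\quad G=\Omega^{-2}\,2^{mD^s-7mD^r},\quad B=\big(G^{2K-1}/D^2\big)^{1/K}.
\]
With $\theta^\alpha=\prod_\nu\theta_\nu^{\alpha_\nu}$, take
\[
\cT=\big\{\omega_l\theta^\alpha:1\le l\le m,\ \alpha\in\{-1,\dots,D-1\}^r\big\}.
\]
Let $\cT_0$ be the subfamily with $\alpha\in\{0,\dots,D-1\}^r$. The generators $\omega_l$ are supplied by the next lemma, and do not depend on $\lambda$.

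\begin{lemma}\label{gap}
For every large $D$ there are $\omega_1,\dots,\omega_m\in[0,\Omega]$ such that $\psi(\xi)>4\delta$ whenever $1\le|\xi|\le G$.
\end{lemma}

\begin{proof}
For $\omega$ uniform on $[0,1]$, let
\[
\beta_D(y)=\Pr\big[\|\omega y\theta^\alpha\|\le2^{3-D}\text{ for all }\alpha\in\{0,\dots,D-1\}^r\big].
\]
This is non-increasing in $D$. Apply \eqref{fejer} with $q=2^{D-4}$. If $y\ge2^{AD^s}$, then \eqref{type} shows that only $\mathbf a=0$ is counted. Since $4\pi^2<2^6$, for large $D$ we get
\[
\beta_D(y)\le2^{-D^s+7D^r}.
\]
For large $y<2^{AD^s}$, use this bound at $D'=\lfloor(A^{-1}\log y)^{1/s}\rfloor$. It gives $\beta_D(y)\le\beta_{D'}(y)\le2^{-D'^s/2}\le y^{-\gamma}$.

Draw the $\omega_l$ independently and uniformly from $[0,\Omega]$. For $\xi\ge1$,
\[
\Pr[\psi(\xi)\le8\delta]=\beta_D(\Omega\xi)^m\le(\Omega\xi)^{-2}+\Omega^{-2}G^{-1}.
\]
So for some choice of the $\omega_l$, the set $\{\xi\in[1,2G]:\psi(\xi)\le8\delta\}$ has measure at most $3\Omega^{-2}$. The Lipschitz constant of $\psi$ is at most $\Omega A^{rD}=\delta\Omega^2$. A point of $[1,G]$ with $\psi\le4\delta$ would therefore place an interval of length $4\Omega^{-2}$ in that set, which is impossible.
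\end{proof}

\begin{lemma}\label{nores}
For almost every $\mu\in\R^K$, the system \eqref{common} has no solution once $D$ is large.
\end{lemma}

\begin{proof}
Let $\mathcal S=\{\xi:\psi(\xi)\le2\delta\}$. By Lemma~\ref{gap}, any two points of $\mathcal S$ are at distance less than $1$ or greater than $G$. Choose a maximal subset $\mathcal U$ of $\mathcal S\cap[-B,B]$ that contains $0$ and has pairwise distances at least $1$. It has $O(B/G)$ elements, and its non-zero elements exceed $G$ in absolute value.

Fix $b\ge1$ and restrict $\mu$ to $[-b,b]^K$. Given a solution of \eqref{common}, choose $u_j\in\mathcal U$ with $|u_j-\zeta_j|<1$. Then $\mathbf u\ne0$, and
\begin{equation}\label{near}
\mu_ju_j-\mu_ku_k\in\mathcal S+[-2b,2b]\qquad\text{for all }j,k.
\end{equation}
The set on the right has measure $O_b(1)$ in every interval of length $G$. Hence, if $u_j\ne0$, $k\ne j$ and $\mu_k$ is fixed, then \eqref{near} confines $\mu_j$ to a set of measure $O_b(1/G)$.

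If some $u_k$ is zero, we use only the condition for this $k$ and one non-zero $u_j$. A union bound over $j$ and $u_j$ gives a set of $\mu$ of measure $O_b(B/G^2)=O_b(G^{-1/K})$.

If no $u_k$ is zero, we fix $\mu_1$ and use the conditions with $k=1$ and $j=2,\dots,K$. A union bound over $\mathbf u$ gives measure
\[
O_b\big((B/G)^KG^{-(K-1)}\big)=O_b(D^{-2}).
\]
Both bounds are summable in $D$. Apply the Borel--Cantelli lemma for each integer $b$.
\end{proof}

Thus, for each $\theta$ satisfying \eqref{type} and almost every $\lambda$, there are no resonances for large $D$. For fixed $A$ and $D$, the inequality in Lemma~\ref{gap} is an open condition on $(\theta,\omega)$. We may thus take $\omega$ to be the first suitable rational vector in a fixed enumeration. The exceptional set of $(\theta,\lambda)$ is then Borel, and it is null by Fubini's theorem.

It remains to evaluate the rate. The variable $J_i$ is an integer combination of the $m(D+2)^r$ numbers $\omega_l\theta^\alpha$ with $\alpha\in\{-1,\dots,D\}^r$. Each coefficient is a signed sum of at most $K$ symbols. It therefore has second moment $O(\delta^{-2})$ and entropy at most $D+O(1)$. Consequently,
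\[
H(J_i)\le mD^s+O(D^r),\qquad\log B=\frac{2K-1}K\,mD^s+O(D^r).
\]
Since $\E X^2=2^{O(D)}$, the power condition of Theorem~\ref{decouple} holds when $L\ge L_D:=\log B+C_1D$, for a suitable constant $C_1$. Choose the largest $D$ with $L_D\le L$. As $r\ge1$, we have $L_{D+1}-L_D=O(D^r)$, and so $L=\frac{2K-1}KmD^s+O(D^r)$. By \eqref{rate},
\[
I(V_i;Y_i)\ge\frac{K-1}K\,mD^s-O(D^r)=\frac{K-1}{2K-1}\,L-O(L^{1-1/s}).
\]
Summing over the users and applying Theorem~\ref{decouple} completes the proof of Theorem~\ref{main}(a).

\section{Conclusion}

The three secrecy models share their d.o.f., but for $K\ge3$ the second-order term separates IC-CM from the other two. The exponent is determined by the number of cross gains that cannot be removed by scaling, and each external eavesdropper adds $K-1$ of them. Neither the d.o.f.\ nor this exponent changes if confidentiality is added to IC-EE, or if weak secrecy is replaced by perfect secrecy. We have not determined the constant in front of the second-order term, or the corresponding term at other boundary points of the d.o.f.\ region.

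\appendix

\section{Proof of Lemma~\ref{dil}}\label{app:dil}

Put $k=(r+1)D+2$, $\varepsilon=1/(4k)$ and $\Delta_1=(r+3)\Delta$.

\paragraph{Side information.} We work with pairs $\sU=(U,S)$, where $U\in\R^n$ and $S$ is a random vector such that $h(\sU):=h(U|S)$ is finite. For $c\ne0$ let $c\sU=(cU,S)$. For $\sV=(V,T)$ let $\sU\oplus\sV=(U+V,(S,T))$, always formed from independent copies of the two pairs. Inequalities \eqref{sub} and \eqref{dec} apply conditionally on the side information. Define
\[
\cA\sU=\sU\oplus\sU\oplus(-\sU)\oplus\theta_1\sU\oplus\dots\oplus\theta_r\sU,\qquad\Phi(\sU)=h(\cA\sU)-(1+\varepsilon)h(\sU).
\]
Then
\begin{equation}\label{phi}
\Phi(\sU)\ge-\varepsilon h(\sU),\qquad\Phi(c\sU)=\Phi(\sU)-\varepsilon n\log|c|.
\end{equation}
By \eqref{dec}, $h(X-X')\le2h(X+X')-h(X)\le h(X)+2\Delta$. Repeated use of \eqref{sub} now shows that $X$, with no side information, has $\Phi\le\Delta_1-\varepsilon h(X)$.

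\paragraph{Fibring.} For independent $\sU$ and $\sV$, let $\sU^*=(U,(S,T,U+V))$. The chain rule gives
\[
h(\sU)+h(\sV)=h(\sU\oplus\sV)+h(\sU^*).
\]
Apply the same identity to $\cA\sU$ and $\cA\sV$, built from copies $U_\nu$ and $V_\nu$. Its last term is conditioned on a linear combination of the sums $U_\nu+V_\nu$. Conditioning on all of these sums can only decrease that term. Hence
\[
h(\cA\sU)+h(\cA\sV)\ge h(\cA(\sU\oplus\sV))+h(\cA\sU^*),
\]
and therefore
\begin{equation}\label{fib}
\Phi(\sU\oplus\sV)\le\Phi(\sV)+\Phi(\sU)-\Phi(\sU^*).
\end{equation}

\paragraph{Minimization.} By \eqref{phi}, the infimum of $\Phi(X,S)$ over all side information $S$ is at least $-\varepsilon h(X)$. Choose $\sX=(X,S)$ within $\eta=2^{-k}\Delta_1$ of this infimum and with $\Phi(\sX)\le\Delta_1-\varepsilon h(X)$. Then \eqref{phi} gives
\begin{equation}\label{info}
I(X;S)\le\Delta_1/\varepsilon.
\end{equation}
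If $\sU=c\sX$, then $\sU^*=c(X,S^*)$ for some side information $S^*$. By near-minimality and \eqref{phi}, $\Phi(\sU)-\Phi(\sU^*)\le\eta$. So \eqref{fib} gives $\Phi(c\sX\oplus\sV)\le\Phi(\sV)+\eta$ for all $c\ne0$ and all $\sV$.

For a finite list $\mathbf c$ of reals, put $\sX_{\mathbf c}=\bigoplus_\nu c_\nu\sX$, omitting zero entries, and let $u(\mathbf c)=h(\sX_{\mathbf c})-h(X)$. Call $\mathbf c$ \emph{admissible} if it has at most $2^k$ entries, one of which is $1$. Starting from that entry and adding the others one at a time, we get $\Phi(\sX_{\mathbf c})\le2\Delta_1-\varepsilon h(X)$. That is, for every admissible list,
\begin{equation}\label{grow}
h(\cA\sX_{\mathbf c})-h(\sX_{\mathbf c})\le2\Delta_1+\varepsilon u(\mathbf c).
\end{equation}

\paragraph{Moves.} A \emph{move} replaces $\mathbf c$ by $\mathbf c'=\mathbf a+\tau\mathbf b$, where $\tau\in\{1,-1,\theta_1,\dots,\theta_r\}$. Here $\mathbf a$ and $\mathbf b$ are lists of equal length, each obtained from $\mathbf c$ by deleting entries, permuting, and inserting zeros.

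Take independent copies $(X_\nu,S_\nu)$ of $\sX$. Let $U=\sum_\nu a_\nu X_\nu$ and $V=\tau\sum_\nu b_\nu X_\nu$, and let $Z$ come from an independent copy of $\sX_{\mathbf c}$. Both $Z-U$ and $Z+V$ are distributed, jointly with their side information, as sub-sums of $\cA\sX_{\mathbf c}$. By \eqref{sub}, their conditional entropies are at most $h(\cA\sX_{\mathbf c})$. Thus \eqref{dec} gives
\[
h(\sX_{\mathbf c'})\le2h(\cA\sX_{\mathbf c})-h(\sX_{\mathbf c}).
\]
For admissible $\mathbf c$, it follows from \eqref{grow} that
\begin{equation}\label{step}
u(\mathbf c')+2\Delta_1/\varepsilon\le(1+2\varepsilon)\big(u(\mathbf c)+2\Delta_1/\varepsilon\big).
\end{equation}

\paragraph{Building $p(\theta)$.} We may assume $p(\theta)\ne0$. Start from the list $(1)$, for which $u\le0$. The replacement $\mathbf c\mapsto(\mathbf c,\tau\mathbf c)$ is a move. Perform it $D$ times with each $\theta_\nu$, $D+1$ times with $1$, and once with $-1$. These $k$ moves produce a list of length $2^k$ in which each signed monomial $\pm\theta^\alpha$, $\alpha\in\{0,\dots,D\}^r$, occurs at least $2^{D+1}$ times.

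This list contains an entry $1$ together with further entries whose sum is $p(\theta)$. One move with $\tau=1$ can keep the entry $1$, add the further entries in pairs, and discard everything else; an unpaired entry is added to zero. After at most $k$ such moves we reach $(1,p(\theta))$. All the lists used are admissible. Since $(1+2\varepsilon)^{2k}<3$, inequality \eqref{step} gives $u(1,p(\theta))\le4\Delta_1/\varepsilon$.

Finally we remove the side information. With $(X',S')$ an independent copy of $\sX$, \eqref{info} gives
\[
h(X+p(\theta)X')\le h(X+p(\theta)X'|S,S')+2I(X;S)\le h(X)+24k(r+3)\Delta.
\]
This proves the lemma. \qed

\section{Achievability in Theorem~\ref{main}(b)}\label{app:two}

It suffices to treat $K=2$, $M=1$. The case $M=0$ follows by adjoining an eavesdropper with generic gains and using Fubini's theorem. Here $r=0$, so all normalized cross gains are $1$.

Let $\Omega$ be a large integer, to be fixed independently of $D$. Put
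\[
Q=2^D=1/\delta,\qquad B=Q^{30}/\Omega^2,\qquad\cT=\cT_0=\{\Omega\delta\omega_l:1\le l\le20\},
\]
where the $\omega_l$ are independent and uniform on $[0,1]$. Fix one of the three observers, define $\mu$ by \eqref{mu}, and let $\mathbf w=(\mu_1,-\mu_2,-1)$. By the convergence case of the Khintchine--Groshev theorem, for almost all $\lambda$ there is $c>0$ such that
\begin{equation}\label{kg}
|\mathbf a\cdot\mathbf w|\ge c|\mathbf a|^{-3}\qquad\text{for all }0\ne\mathbf a\in\Z^3.
\end{equation}
Until $\Omega$ is fixed, implied constants do not depend on it.

Suppose that \eqref{common} has a solution. Let $\mathbf u\in\Z^2$ be a coordinatewise nearest integer point to $\Omega\zeta$, and put $\mathbf y=(u_1,u_2,\mu_1u_1-\mu_2u_2)$. Then $\Omega\le|\mathbf u|\le2\Omega B$ and $\mathbf w\cdot\mathbf y=0$. With $b=2+|\mu_1|+|\mu_2|$, we also have
\[
\max_{\nu\le3}\|\omega_l\delta y_\nu\|\le b\delta\qquad\text{for every }l.
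\]
For fixed $\mathbf u$, let $\beta(\mathbf u)$ be the probability of this inequality for a single $l$. The probability of a resonance is then at most $\sum\beta(\mathbf u)^{20}$, summed over $\Omega\le|\mathbf u|\le2\Omega B$.

Considering only the larger coordinate of $\mathbf u$ gives $\beta(\mathbf u)=O(Q^{-1}+|\mathbf u|^{-1})$. So the terms with $|\mathbf u|\le Q^9$ contribute $O(Q^{-2}+\Omega^{-18})$.

Now let $|\mathbf u|>Q^9$. Call $\mathbf a\in\Z^3$ a \emph{relation} if $|\mathbf a|<Q$ and $|\mathbf a\cdot\mathbf y|<Q$. By \eqref{fejer} with $q=\lfloor Q/(2b)\rfloor$, the probability $\beta(\mathbf u)$ is $O(Q^{-3})$ times the number of relations.

If $\mathbf a,\mathbf a'$ were linearly independent relations, then \eqref{kg}, applied to $\mathbf a\times\mathbf a'$, would give $|\det(\mathbf a,\mathbf a',\mathbf w)|\ge c(2Q^2)^{-3}$. Cramer's rule would then give $|\mathbf y|=O(Q^8)$, which is false for large $Q$. So the relations lie on a line, and $\beta(\mathbf u)=O(Q^{-2})$. If $0$ is the only relation, then $\beta(\mathbf u)=O(Q^{-3})$.

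For $0\ne\mathbf a\in\Z^3$ with $|\mathbf a|<Q$, consider
\[
\mathbf a\cdot\mathbf y=(a_1+a_3\mu_1)u_1+(a_2-a_3\mu_2)u_2.
\]
One of its two coefficients has absolute value at least $\min(1,cQ^{-3})$. This is clear if $a_3=0$, and follows from \eqref{kg} otherwise. Hence $\mathbf a$ is a relation for only $O(Q^4\Omega B)$ of the points $\mathbf u$, and only $O(Q^7\Omega B)$ points have any non-zero relation. Altogether,
\[
\sum\beta(\mathbf u)^{20}=O\big(Q^{-2}+\Omega^{-18}+Q^7\Omega B\,Q^{-40}+(\Omega B)^2Q^{-60}\big)=O(Q^{-2}+\Omega^{-2}).
\]

Fix $\Omega$ so large that this is below $1/3$, for each of the three observers and all large $D$. Some choice of the $\omega_l$ then has no resonance. We have
\[
\E X^2=O(1),\qquad H(J_i)\le20D+O(1),\qquad\log B=30D+O(1).
\]
Take the largest $D$ allowed by the power condition of Theorem~\ref{decouple}, so that $L=30D+O(1)$. By \eqref{rate}, each user achieves $10D-O(1)=L/3-O(1)$ with perfect secrecy. \qed

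\end{document}
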